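\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\fz{\mathfrak{z}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\sE{\mathsf{E}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Optimal semistable reduction]{The optimal base change for semistable reduction of $G$-bundles on curves}
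\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the base change that semistable reduction for principal bundles on curves requires. If the residue characteristic is not a torsion prime of the group, it suffices to adjoin an $e$-th root of a uniformizer, where $e$ is the order of a quasi-isolated element, and each of these orders is needed. For exceptional groups $e\leq 6$. At a torsion prime there is no bound in terms of the group, and roots of the uniformizer do not suffice.
\end{abstract}
\maketitle

\section{Introduction}

A semistable principal bundle on the generic fiber of a family of curves acquires a semistable limit after a finite base change. Our aim is to find out which base change is needed.

Let $G$ be a split reductive group with split maximal torus $T$, roots $\Phi$ and Weyl group $W$. Put $X=X_*(T)$ and let $\fz\subset X_\bQ$ be the space of central cocharacters. For $a\in X_\bQ$ let
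$$W_a=\{w\in W\mid wa-a\in X\},\qquad e(a)=\text{the order of $a$ in }X_\bQ/(X+\fz).$$
Following Bonnaf\'e \cite{Bon}, call $a$ \emph{quasi-isolated} if every vector fixed by $W_a$ is central. Equivalently, the centralizer of $\exp(2\pi i a)\in G(\mathbb{C})$ lies in no proper Levi subgroup. We put
$$\sE(G)=\{e(a)\mid a\text{ is quasi-isolated}\}.$$
Summing $wa$ over $W_a$ shows that these numbers divide $|W|$.

A prime is a \emph{torsion prime} of $G$ if it divides the order of the torsion of $X/\bZ\Phi^\vee$, or a coefficient of the coroot of the highest root of a simple factor \cite{St}. The second condition gives the prime $2$ for $B_n$ $(n\geq3)$, $D_n$ $(n\geq 4)$ and $G_2$, the primes $2,3$ for $F_4,E_6,E_7$, and the primes $2,3,5$ for $E_8$.

\begin{theorem}\label{main}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$ of characteristic $p\geq0$. Let $C$ be a smooth projective curve over $R$ with geometrically connected fibers, and let $G$ be a split reductive group for which $p$ is not a torsion prime.

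For every semistable $G$-bundle $\cG_K$ on $C_K$ there is an $e\in\sE(G)$ such that $\cG_K$ extends to a semistable $G$-bundle on $C_{R'}$ for every extension $R'$ of $R$ whose ramification index is divisible by $e$. In particular one can take $R'=R[\pi^{1/e}]$.
\end{theorem}

Neither the set $\sE(G)$ nor the condition on $p$ can be improved.

\begin{theorem}\label{sharp}
Let $G$ be split reductive and let $k$ be algebraically closed of characteristic $p\geq 0$.
\begin{enumerate}
\item Let $R$ be a complete discrete valuation ring with residue field $k$ and let $e\in\sE(G)$. There are a smooth projective curve $C$ over $R$ and a stable $G$-bundle on $C_K$ which has a semistable extension over $R'$ if and only if $e$ divides the ramification index of $R'/R$.
\item Let $p$ be a torsion prime of $G$, let $R=k[[\pi]]$ and let $M/K$ be a Galois extension with group $(\bZ/p)^r$, $r\geq1$. There are a smooth projective curve $C$ over $k$ and a semistable $G$-bundle on $C_K$ which has a semistable extension over a finite extension $R'$ if and only if $M$ embeds into the fraction field of $R'$ over $K$.
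\end{enumerate}
\end{theorem}

We have $\sE(\GL_n)=\{1\}$, in accordance with Langton's theorem \cite{La}, which needs no base change. For simple $G$ the quasi-isolated $a$ are, up to $W\ltimes X$, the barycenters of the orbits of subgroups of $X/\bZ\Phi^\vee$ on the vertices of an alcove \cite[\S4]{Bon}. Hence $\sE(G)$ consists of divisors of $n$ in type $A_{n-1}$ (all of them for $\SL_n$ and $\PGL_n$) and of divisors of $4$ in types $B,C,D$. For the exceptional groups it is
$$\begin{array}{c|c|c|c|c}
G_2&F_4&E_6&E_7&E_8\\ \hline
1,2,3&1,2,3,4&1,2,3,6&1,2,3,4,6&1,2,3,4,5,6
\end{array}$$

The existence of some finite extension $R'$ is due to Faltings \cite{Fa} and to Balaji and Seshadri \cite{BS} in characteristic $0$, and to Balaji and Parameswaran \cite{BP} in large characteristic; see also \cite{GLSS}. Heinloth \cite{H1} proved it under small explicit restrictions on the characteristic, which he weakened in \cite{H2} and removed in \cite{H3}. Alper, Halpern-Leistner and Heinloth \cite{AHH} carried the method over to $\Theta$-stratified stacks. These theorems do not specify $R'$. The closest result in that direction known to us is the root stack criterion of Bejleri, Inchiostro and Satriano \cite{BIS} for good moduli spaces. In characteristic $0$ it gives $R'=R[\pi^{1/N}]$ for an unspecified $N$. Theorem \ref{main} gives the optimal $N$ and holds in positive and mixed characteristic. Theorem \ref{sharp}(2) shows that for semistable $G$-bundles the root stack criterion fails at every torsion prime.

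The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item Extend $\cG_K$ to a $\mu_N$-equivariant bundle over $R[\pi^{1/N}]$ for some $N$. It is given by a cocycle over $K$ that becomes integral after conjugation by $\pi^a$, for some $a\in X_\bQ$.
\item Describe how the special fiber changes when $a$ moves along a line.
\item If the special fiber is unstable, move $a$ in the direction of the canonical reduction, as far as any cocycle allows. This lowers the instability.
\item Once the special fiber is semistable, move $a$ to a quasi-isolated point.
\end{enumerate}

Steps (2) and (3) adapt Heinloth's version \cite{H1} of Langton's algorithm, and the idea of optimizing the cocycle is his. The difference is that our cocycles remain defined over $K$, so that the ramification is recorded by $a$ alone and does not accumulate. Rational points of the Bruhat--Tits building were used for semistable reduction in \cite{BS}. The bundles of Theorem \ref{sharp}(2) are made from Frobenius direct images, which also underlie the $G_2$-example of \cite{H2}.

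\begin{notation}
An extension of $R$ is a discrete valuation ring dominating $R$. We write $R_N=R[\pi^{1/N}]$, with compatible roots, and normalize valuations by $v(\pi)=1$. For $a\in\frac1NX$ put
$$\pi^a=(Na)(\pi^{1/N}),\qquad g^a=\pi^ag\pi^{-a},\qquad b_a=(Na)|_{\mu_N}:\mu_N\to T.$$
The centralizer $Z_G(b_a)$ is smooth. By the Bruhat decomposition it is generated by $T$, representatives of $W_a$, and the root groups $u_\alpha$ for $\alpha$ in $\Phi_a=\{\alpha\mid \pr\alpha a\in\bZ\}$. For $\lambda\in X_\bQ$ let $P_\lambda=L_\lambda U_\lambda$ be the parabolic subgroup with the roots $\pr\alpha\lambda\geq0$. The bundle associated to $\cG$ and a representation $V$ is $\cG(V)$. The generic point of $C_k$ is $\eta$.
\end{notation}

\section{Stability of $G$-bundles}

In this section $C$ is a curve over a field. All notions are tested over the algebraic closure, so in the proofs we take the field to be algebraically closed.

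For $\lambda\in X_\bQ$ put $\lambda^\flat=\sum_{\alpha\in\Phi}\pr\alpha\lambda\alpha$ and $(\lambda,\mu)=\pr{\lambda^\flat}\mu$. This form is $W$-invariant and positive semidefinite with radical $\fz$. The element $\lambda^\flat$ is a dominant rational character of $P_\lambda$, trivial on the center of $G$. For a reduction $\cQ$ to $P_\lambda$, let $\deg(\cQ,\lambda)\in\bQ$ be the degree of the line bundle associated to $\lambda^\flat$.

\begin{definition}[Ramanathan]
A $G$-bundle is \emph{semistable} (resp.\ \emph{stable}) if $\deg(\cQ,\lambda)\leq0$ (resp.\ $<0$) for all non-central $\lambda$ and all reductions $\cQ$ to $P_\lambda$.
\end{definition}

Modulo $\fz$, the cocharacter $\lambda$ is a combination with positive coefficients of the fundamental coweights $\lambda_i$ with $P_{\lambda_i}\supset P_\lambda$. We call the numbers $\deg(\cQ,\lambda_i)$ the \emph{partial degrees} of $\cQ$.

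The \emph{slope} of a bundle under a Levi subgroup $L\supset T$ is the $\sigma\in X_\bQ$, central in $L$, such that each character $\chi$ of $L$ gives a line bundle of degree $\pr\chi\sigma$. By Behrend \cite{Be}, a $G$-bundle $\cG$ has a unique \emph{canonical reduction}: a reduction $\cP$ to $P_\sigma$, with $\sigma$ dominant, such that $\cP/U_\sigma$ is semistable of slope $\sigma$. It is defined over any perfect ground field, and its partial degrees $(\sigma,\lambda_i)$ are positive. We put $\nu(\cG)=(\sigma,\sigma)$. This number has a denominator bounded in terms of $G$, and vanishes exactly if $\cG$ is semistable.

For each $\lambda$ fix a sufficiently divisible positive multiple $\chi=m\lambda^\flat$, and let $V_\lambda$ be the Weyl module with extremal weight $\chi$. Then $G/P_\lambda$ is embedded in the space of lines of $V_\lambda$ as the orbit of the line of weight $\chi$. So a reduction $\cQ$ gives a line subbundle of $\cG(V_\lambda)$ of degree $m\deg(\cQ,\lambda)$. Among the weights of $V_\lambda$, only $\chi$ has maximal pairing with $\lambda$. The corresponding coordinate $\phi$ on $V_\lambda$ is non-zero exactly on the open $P_{-\lambda}$-orbit of $G/P_\lambda$, and the reduced stabilizer of $\ker\phi$ is $P_{-\lambda}$.

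The next lemma is a form of a standard comparison, cf.\ \cite{Be,Sch}.

\begin{lemma}\label{compare}
Let $\cP$ be a reduction of $\cG$ to $P_\rho$ such that $\cL=\cP/U_\rho$ is semistable of slope $\sigma$. Then $\nu(\cG)\leq(\sigma,\sigma)$. If equality holds and $\rho=-\sigma$, then the canonical reduction of $\cG$ is everywhere opposite to $\cP$.
\end{lemma}
\begin{proof}
Let $\cQ$ be the canonical reduction, $\lambda$ its slope and $L=L_\rho$. View $\cQ$ as a section of $\cP\times^{P_\rho}G/P_\lambda$. After replacing $\lambda$ by a $W$-conjugate, it lies generically in the orbit $P_\rho/(P_\rho\cap P_\lambda)$. Projecting to $L/(L\cap P_\lambda)$ gives a reduction $\cQ_L$ of $\cL$, first generically and then on $C$.

Filter $V_\lambda$ by the weights of $\rho$, and let $V'$ be the graded piece containing the weight $\chi$. The line bundle $\ell\subset\cG(V_\lambda)$ of $\cQ$ lies in the corresponding step of the filtration. It maps non-trivially to the line bundle $\ell'\subset\cL(V')$ of $\cQ_L$. Write $\lambda=\lambda'+\lambda''$, with $\lambda'$ central in $L$ and $\lambda''$ in the span of the coroots of $L$. As $\cL$ is semistable, $\lambda''^\flat$ has degree $\leq0$ on $\cQ_L$. Hence
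$$m(\lambda,\lambda)=\deg\ell\leq\deg\ell'\leq m(\lambda',\sigma)=m(\lambda,\sigma),$$
and the Cauchy--Schwarz inequality gives $(\lambda,\lambda)\leq(\sigma,\sigma)$.

In case of equality $\lambda\equiv\sigma \bmod\fz$, and $\ell\to\ell'$ is an isomorphism. If moreover $\rho=-\sigma$, then $V'=V_\lambda/\ker\phi$. So $\phi$ vanishes nowhere on $\ell$.
\end{proof}

\begin{lemma}\label{type}
Let $\mu_N$ act on a $P_\lambda$-bundle $\cP$ by bundle automorphisms. There is a homomorphism $b:\mu_N\to T$ such that the locus $\cP^b$ on which $\mu_N$ acts as right translation by $b$ is smooth and surjective over $C$.
\end{lemma}
\begin{proof}
Each $\cP^b$ is a fixed locus of $\mu_N$, hence smooth over $C$ \cite[A.8.10]{CGP}, and so has open image. Over an algebraically closed field every homomorphism $\mu_N\to P_\lambda$ is conjugate into $L_\lambda$, since $\mu_N$ is linearly reductive, and then into $T$ \cite[Lemma 7.1]{MT}. So these images cover $C$. If two of them meet, the homomorphisms are conjugate and the images coincide. Now use that $C$ is connected.
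\end{proof}

\begin{lemma}\label{invariant}
If the characteristic $p$ is not a torsion prime of $G$, then the canonical reduction of $\cG$ is invariant under every action of a group scheme $\mu_N$ on $\cG$.
\end{lemma}
\begin{proof}
By uniqueness it is invariant under every action of a smooth group. So we may assume that $N$ is a power of $p$. We may also replace $G$ by a simple factor of its adjoint group, remembering only that $p$ is not a torsion prime of the root system.

For types $A$ and $C$, and for $G_2$ with $p\neq2$, the canonical reduction $\cP$ satisfies $H^0(C,\cP(\mathfrak g/\mathfrak p))=0$ by \cite[Theorem 1]{H2}. It is then a reduced isolated point of the scheme of reductions, so the connected group $\mu_N$ fixes it.

In the other cases $p$ is a good prime and does not divide $|X/\bZ\Phi^\vee|$. By Lemma \ref{type}, $\cG$ has a reduction to some $H=Z_G(b_a)$ on which $\mu_N$ acts through $b_a$. As $p$ is good, $\bZ\Phi/\bZ\Phi_a$ has no $p$-torsion \cite{St}. So every root in $\bQ\Phi_a$ is trivial on $b_a$, and $H^\circ$ is a Levi subgroup. The group $H/H^\circ=W_a/W(\Phi_a)$ embeds into $X/\bZ\Phi^\vee$ by $w\mapsto wa-a$ and is killed by $N$ (see \cite[\S3]{Bon}), so it is trivial. Since $G$ is adjoint, the center of $H$ is a torus. This torus acts on $\cG$, extending the action of $\mu_N$, and it is smooth.
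\end{proof}

\section{First step: Find an equivariant extension of $\cG_K$}

In this and the next three sections we are in the situation of Theorem \ref{main}.

\begin{definition}
A \emph{model} of $\cG_K$ is a $\mu_N$-equivariant $G$-bundle $\cG$ on $C_{R_N}$, for some $N$, whose generic fiber is equivariantly identified with the pullback of $\cG_K$.
\end{definition}

We identify a model with its pullbacks to the rings $R_{NN'}$. The group $\mu_N$ acts on the special fiber $\cG_k$ by bundle automorphisms. We need three known results.
\begin{itemize}
\item If $p$ is not a torsion prime, every $G$-torsor over a field splits over an extension of degree prime to $p$. This is Grothendieck's theorem on the torsion index \cite{Gr}; see \cite[\S1]{To} and \cite{De}.
\item Over a henselian discretely valued field with separably closed residue field, a semisimple group which becomes quasi-split over a finite tame extension is quasi-split (Gille \cite{Gi}).
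\item On a regular scheme of dimension $2$, a torsor under a reductive group extends uniquely across finitely many closed points \cite[Theorem 6.13]{CS}.
\end{itemize}

\begin{proposition}\label{exist}
The bundle $\cG_K$ has a model.
\end{proposition}
\begin{proof}
Let $A$ be the henselization of $\cO_{C,\eta}$, let $F$ be its fraction field, and let $F^{nr}$ be the maximal unramified extension. Over $F^{nr}$ the torsor $\cG_K$ splits over an extension of degree prime to $p$, and such an extension is tame. By Gille's theorem its automorphism group has a Borel subgroup over $F^{nr}$. So the torsor reduces to a Borel subgroup of $G$ and is trivial. It therefore has a section $s$ over a finite unramified Galois extension $F_1/F$, with valuation ring $A_1$. Write $\gamma(s)=sc_\gamma$ for $\gamma\in\Gal(F_1/F)$.

The twisted action $x\mapsto c_\gamma\gamma(x)$ on the extended building of $G$ over $F_1$ has a fixed point \cite{BT}. Passing to the barycenter of its facet, we can take this point to be rational. After changing $s$ it lies in the apartment of $T$. Its stabilizer in $G(F_1)$ is then $\{g\mid g^a\in G(A_1\otimes_RR_N)\}$ for some $a\in\frac1NX$, and this group contains the $c_\gamma$.

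The trivial torsor over $A_1\otimes R_N$ generated by $s\pi^{-a}$ is $\mu_N$-equivariant, and the cocycle $c_\gamma^a$ descends it to $A\otimes R_N$. Gluing with $\cG_K$ gives an equivariant bundle outside finitely many closed points of $C_{R_N}$. The bundle extends across these points. So does the action, because $G$ is affine and $\mu_N\times C_{R_N}$ is Cohen--Macaulay.
\end{proof}

A \emph{frame} $s$ of $\cG_K$ is a finite \'etale covering of $C$ by affine schemes $C_i$, together with sections $s_i$ of $\cG_K$ over $C_{i,K}$. Write $s_j=s_ig_{ij}$ on the generic fiber of $C_{ij}=C_i\times_CC_j$. We call $a\in \frac1NX$ \emph{admissible} for $s$ if all $g_{ij}^a$ extend to $C_{ij,R_N}$. By normality this can be tested at the generic points of the $C_{ij,k}$.

If $a$ is admissible, the $s_i\pi^{-a}$ are local sections of a model $\cG(s,a)$ with cocycle $g^a_{ij}$. They are invariant for the action of $\mu_N$ twisted by $b_a$. Hence the reduction $\overline{g^a_{ij}}$ modulo $\pi^{1/N}$ takes values in $Z_G(b_a)$.

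\begin{lemma}\label{frame}
Let $\cG$ be a model and $\cP$ a $\mu_N$-invariant reduction of $\cG_k$ to $P_\lambda$. Then $\cG=\cG(s,a)$ for some $s$ and $a$ such that the $s_i\pi^{-a}$ reduce to sections of $\cP$.
\end{lemma}
\begin{proof}
By Lemma \ref{type} there is an $a\in\frac1NX$ such that $\cP$ has \'etale local sections that are invariant for the action twisted by $b_a$. Over affine schemes these lift to invariant sections modulo $\pi$, because $\mu_N$ has no higher cohomology. The invariant sections of $\cG$ form a smooth $C$-scheme, namely a fixed locus of $\mu_N$ in the Weil restriction of $\cG$ along $C_{R_N}\to C$. So our sections lift to invariant sections $t_i$ over \'etale neighborhoods. Then $s_i=t_i\pi^a$ descends to $K$. Finally add trivializations on an \'etale covering of $C_K$.
\end{proof}

\section{Second step: Modify the model along a line}

Let $a$ be admissible for $s$ and let $\lambda\in X_\bQ$ be non-central. Assume that the $\overline{g^a_{ij}}$ take values in $P_\lambda$, so that they define a reduction $\cP$ of $\cG(s,a)_k$. Consider the discrete set
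$$S=\{t>0\mid\pr\alpha{a+t\lambda}\in\bZ\text{ for some root $\alpha$ with }\pr\alpha\lambda\neq0\}.$$
At a generic point $\xi$ of $C_{ij,k}$ the element $g_{ij}^a$ lies in the open cell $U_{-\lambda}L_\lambda U_\lambda$. Hence over the fraction field of $\cO_{C_{ij},\xi}$ we can write
$$g_{ij}=u^-\,l\,u,\qquad u^-=\prod_{\pr\alpha\lambda<0}u_\alpha(c_\alpha),\qquad v(c_\alpha)\in\bZ\cup\{\infty\}.$$
Here $l^a$ and $u^a$ are integral and $v(c_\alpha)+\pr\alpha a>0$. Put
$$\tau(s)=\min_{i,j,\xi,\alpha}\frac{v(c_\alpha)+\pr\alpha a}{|\pr\alpha\lambda|}.$$

\begin{lemma}\label{move}
We have $\tau(s)\in S\cup\{\infty\}$. Moreover, for rational $t>0$:
\begin{enumerate}
\item If $t\leq\tau(s)$, then $a+t\lambda$ is admissible. The frame defines an invariant reduction $\cP^-$ of $\cG(s,a+t\lambda)_k$ to $P_{-\lambda}$, and $\cP^-/U_{-\lambda}\cong\cP/U_\lambda$.
\item If $a+t\lambda$ is admissible and the $\overline{g_{ij}^{a+t\lambda}}$ take values in $L_\lambda$, then $t<\tau(s)$.
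\item The reduction $\cP$ lifts to $R_N/(\pi^{n/N})$ whenever $n/N\leq\tau(s)|\pr\alpha\lambda|$ for all roots with $\pr\alpha\lambda\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the minimum is finite and attained at $\alpha$, then $\pr\alpha{a+\tau(s)\lambda}=-v(c_\alpha)$ is an integer. The other claims can be checked at the points $\xi$.

We have $l^{a+t\lambda}=l^a$, and $u^{a+t\lambda}$ reduces to $1$. The coordinates of $(u^-)^{a+t\lambda}$ have the valuations $v(c_\alpha)+\pr\alpha a-t|\pr\alpha\lambda|$. This gives (1), both Levi bundles having the cocycle $\overline{l^a}$. In the situation of (2) all these valuations are positive. For (3), note that $(u^-)^a\equiv1\bmod\pi^{n/N}$.
\end{proof}

\section{Third step: Lower the instability}

\begin{proposition}\label{lower}
If $\cG$ is a model with $\nu(\cG_k)>0$, then there is a model $\cG'$ with $\nu(\cG'_k)<\nu(\cG_k)$. Hence $\cG_K$ has a model with semistable special fiber.
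\end{proposition}
\begin{proof}
Let $\cP$ be the canonical reduction of $\cG_k$ and $\sigma$ its slope. It is invariant by Lemma \ref{invariant}. Fix $a$ as in Lemma \ref{frame}, and consider all frames $s$ with $\cG(s,a)=\cG$ such that the $s_i\pi^{-a}$ reduce into $\cP$. We apply the previous section with $\lambda=\sigma$.

The reductions of $\cG$ to $P_\sigma$ form a scheme locally of finite type over $R_N$, on which $\deg(\,\cdot\,,\sigma)$ is locally constant. Since $\cG_K$ is semistable, the connected component of $\cP$ has empty generic fiber. So $\pi$ is nilpotent in the local ring at $\cP$, and $\cP$ does not lift to arbitrarily high order. By Lemma \ref{move} the numbers $\tau(s)$ thus form a bounded subset of $S$. Choose $s$ with $\tau=\tau(s)$ maximal, and put
$$a'=a+\tau\sigma,\qquad\cG'=\cG(s,a').$$
The special fiber $\cG'_k$ has an invariant reduction $\cP^-$ to $P_{-\sigma}$ whose Levi bundle is semistable of slope $\sigma$. By Lemma \ref{compare} we have $\nu(\cG'_k)\leq\nu(\cG_k)$.

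Suppose that equality holds. Then the canonical reduction of $\cG'_k$ is opposite to $\cP^-$. Their intersection is a reduction $\cL'$ of $\cP^-$ to $L_\sigma$, which is invariant by Lemma \ref{invariant}. There are unique $\overline y_i\in U_{-\sigma}(C_{i,k})$ such that $\overline{s_i\pi^{-a'}}\,\overline y_i$ is a section of $\cL'$. By uniqueness they commute with $b_{a'}$. Thus
$$\overline y_i=\prod u_\alpha(\overline d_\alpha),$$
where the product runs over the roots with $\pr\alpha\sigma<0$ and $\pr\alpha{a'}\in\bZ$. Lift $\overline d_\alpha$ to $d_\alpha\in\cO(C_i)$ and put
$$y_i=\prod u_\alpha\big(\pi^{-\pr\alpha{a'}}d_\alpha\big)\in G(C_{i,K}),\qquad s_i'=s_iy_i.$$
The element $y_i^a=\prod u_\alpha(\pi^{-\tau\pr\alpha\sigma}d_\alpha)$ is integral and reduces to $1$. So $s'$ is again one of our frames. The element $y_i^{a'}$ is integral and reduces to $\overline y_i$. So $a'$ is admissible for $s'$, and the new cocycle reduces into $L_\sigma$. Lemma \ref{move}(2) gives $\tau(s')>\tau$, a contradiction.

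The last assertion follows from Proposition \ref{exist}, since $\nu$ has bounded denominator.
\end{proof}

\section{Fourth step: Move to a quasi-isolated point}

\begin{proposition}\label{vertex}
There are a frame $s$ and a quasi-isolated admissible $a$ such that $\cG(s,a)_k$ is semistable.
\end{proposition}
\begin{proof}
By Proposition \ref{lower} and Lemma \ref{frame} there are $s$ and $a$ with $\cG(s,a)_k$ semistable. Choose them so that $W_a$ is as large as possible. Suppose that $W_a$ fixes a non-central $\lambda$. Since $W_a$ contains the reflections in the roots of $\Phi_a$, we have $Z_G(b_a)\subset L_\lambda$. So the cocycle $\overline{g^a_{ij}}$ defines a reduction $\cL$ of $\cG(s,a)_k$ to $L=L_\lambda$.

For any $\mu$, a reduction of $\cL$ to $L\cap P_\mu$ induces a reduction of $\cG(s,a)_k$ to $P_\mu$, so $\mu^\flat$ has degree $\leq0$ on it. Taking $\mu$ in the span of the coroots of $L$ shows that $\cL$ is semistable. Taking for $\mu$ the slope of $\cL$ shows that this slope lies in $\fz$.

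Let $t=\min S$. Then $t\leq\tau(s)$, so $a'=a+t\lambda$ is admissible, and $\cG(s,a')_k$ has a parabolic reduction with Levi bundle $\cL$. By Lemma \ref{compare} it is semistable. The group $W_{a'}$ contains $W_a$, and by the definition of $S$ it also contains a reflection that moves $\lambda$. This contradicts our choice.
\end{proof}

Theorem \ref{main} now follows from the next lemma, which does not use the hypothesis on $p$.

\begin{lemma}\label{extend}
If $\cG(s,a)_k$ is semistable and $e(a)$ divides the ramification index $e'$ of $R'/R$, then $\cG_K$ has a semistable extension over $R'$.
\end{lemma}
\begin{proof}
Adding an element of $\fz$ to $a$ does not change the $g^a_{ij}$, so we may assume $e'a\in X$. Let $\pi'$ be a uniformizer of $R'$ and put $z=(e'a)(\pi')$. Let $R''$ be a common extension of $R'$ and $R_N$. Then $z\pi^{-a}\in T(R'')$. Hence the cocycle $zg_{ij}z^{-1}$ is integral over $R''$, and therefore over $R'$. It defines an extension of $\cG_K$ over $R'$ which becomes isomorphic to $\cG(s,a)$ over $R''$.
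\end{proof}

\section{Every element of $\sE(G)$ is needed}

To bound the base change from below we compare two extensions of the same bundle, in the manner of the $S$-completeness of \cite{AHH}. Let $\cG,\cG'$ be $G$-bundles on $C$ and let $\varphi:\cG'_K\to\cG_K$ be an isomorphism. By the Cartan decomposition we can trivialize both bundles over the strict henselization of $\cO_{C,\eta}$ so that $\varphi=\pi^{-\lambda}$ with $\lambda\in X$.

\begin{lemma}\label{two}
In this trivialization $P_\lambda$ defines a reduction $\cQ$ of $\cG_k$. If $\cG'_k$ is semistable, then $\deg(\cQ,\lambda)\geq0$.
\end{lemma}
\begin{proof}
The map $\pi^{\pr\chi\lambda}\varphi:\cG'(V_\lambda)\to\cG(V_\lambda)$ is regular at $\eta$, hence on $C$. In our trivializations its reduction $\psi$ is the projection to the line of weight $\chi$. The image and the kernel of $\psi$ determine the points of $\cG_k/P_\lambda$ and $\cG'_k/P_{-\lambda}$ over $k(C_k)^{sep}$ given by the trivializations. These points are therefore Galois invariant, and they extend to reductions $\cQ$ and $\cQ'$ on $C_k$.

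The map $\psi$ induces a non-zero map from the quotient line bundle of $\cQ'$ to the line subbundle of $\cQ$. Hence $\deg(\cQ,\lambda)\geq-\deg(\cQ',-\lambda)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $a$ be quasi-isolated with $e(a)=e$. Choose a prime $q\neq p$ such that the weights of each $V_{\lambda_i}$, for $\lambda_i$ a fundamental coweight, are distinct modulo $q$. Let $\Delta\subset G(R)$ be the finite group generated by $T[q](R)$ and the preimage of $W_a$ in $N_G(T)(\bZ)$. Over $k$ and over $\overline K$, a fixed point of $\Delta$ in $G/P_{\lambda_i}$ would be fixed by $T$. Then $W_a$ would fix a $W$-conjugate of $\lambda_i$. So $\Delta$ lies in no proper parabolic subgroup.

By \cite[Proposition 15]{Se} there is a connected \'etale Galois covering of smooth projective curves over $k$ with group $\Delta$. Lift it to a covering $\widetilde C\to C$ over $R$ and put $\cG_0=\widetilde C\times^\Delta G$. A reduction $\cQ$ of a geometric fiber of $\cG_0$ to $P_\lambda\neq G$ is an equivariant map from that fiber of $\widetilde C$ to $G/P_\lambda$. This map is not constant, so $\deg(\cQ,\lambda)<0$. Thus both fibers of $\cG_0$ are stable.

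Let $h_{ij}$ be a $\Delta$-valued cocycle for $\cG_0$. If $h\in\Delta$ maps to $w\in W_a$, then $\pi^{-a}h\pi^a=\pi^{wa-a}h$ lies in $G(K)$. So $g_{ij}=\pi^{-a}h_{ij}\pi^a$ defines a stable bundle $\cG_K$ with a frame $s$, and $\cG(s,a)=\cG_0\otimes R_N$. By Lemma \ref{extend} it has a semistable extension whenever $e$ divides the ramification index.

Conversely, let $\cG'$ be a semistable extension over $R'$, with uniformizer $\pi'$ and ramification index $e'$. Over the strict henselization $A'$ of $C_{R'}$ at $\eta$ it has a section $s_ig$, where $g\in G(A')\mu(\pi')G(A')$ for some $\mu\in X$. Compare $\cG'$ with $\cG_0$ over a common extension $R''$ of $R'$ and $R_N$, and let $A''$ be the corresponding strict henselization. By Lemma \ref{two} and the stability of $\cG_0$, their relative position is central. That is, $g\in\pi^{-a}z\,G(A'')$ with $z$ a value of a central cocharacter. The uniqueness of the Cartan invariant gives $\mu/e'\in -Wa+\fz$. Hence $e'a\in X+\fz$, and $e$ divides $e'$.
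\end{proof}

\section{Torsion primes}

Let $k$ be algebraically closed and let $p$ be a torsion prime of $G$. We construct a semistable $G$-bundle with an action of $\Gamma=(\bZ/p)^r$ and then twist it by $M/K$. We start with a subgroup of a kind familiar from \cite{BFM}.

\begin{lemma}\label{subgroup}
There is an $a\in X_\bQ$ such that $H=Z_G(b_a)^\circ$ has type $A_{p-1}^n$ with $n\geq1$, and the kernel of $\SL_p^n\to H$ contains $\mu_p$, embedded by $z\mapsto(z^{c_1},\dots,z^{c_n})$ with all $c_j$ prime to $p$.
\end{lemma}
\begin{proof}
There is an $a$ such that $X/\bZ\Phi_a^\vee$ has $p$-torsion. Indeed, take $a=0$, or the vertex of the alcove belonging to a coefficient of the coroot of the highest root that is divisible by $p$. Choose such an $a$ with $\Phi_a$ minimal, and let $\alpha_i$ be a basis of $\Phi_a$. Every subset of this basis generates a system $\Phi_{a'}$, with $a'$ close to $a$.

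Let $x=\frac1p\sum x_i\alpha_i^\vee\in X$ represent an element of order $p$. By minimality no $x_i$ is divisible by $p$. In the tables of \cite{Bou}, a coweight of this form exists for an irreducible root system only in type $A_{p-1}$. The restriction of the cocharacter $px$ of $\SL_p^n$ to $\mu_p$ is the required embedding.
\end{proof}

Let $C_0$ be an ordinary curve of genus $r$ over $k$, and identify $\Gamma$ with $\Pic(C_0)[p](k)$. Let $\Fr:C_0'\to C_0$ be the Frobenius covering, with function field $k(C_0)^{1/p}$. Choose a line bundle on $C_0'$ whose direct image $\cV$ has trivial determinant. This is possible because twisting changes the degree of the direct image by an arbitrary integer and $\Pic^0(C_0)$ is divisible. The $\SL_p^n$-bundle $(\cV,\dots,\cV)$ induces an $H$-bundle $\cH_0$.

Represent $\gamma\in\Gamma$ by a divisor $D$ with $pD=\operatorname{div}(h)$. Near a given point we can choose $h$ to be a unit. Multiplication by $h^{1/p}\in k(C_0')$ is then a local automorphism $\theta$ of $\cV$ with determinant $h$. If $y$ is a $p$-th root of $h$ on a flat covering of the base, then
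$$\big((y^{-1}\theta)^{c_1},\dots,(y^{-1}\theta)^{c_n}\big)$$
is a section of $\SL(\cV)^n$. Modulo the subgroup $\mu_p$ of Lemma \ref{subgroup} it is independent of $y$ and $h$, and it is multiplicative in $\gamma$. So $\Gamma$ acts on $\cH_0$. If $\gamma\neq1$, then $\theta^{c_j}$ generates a purely inseparable field extension of degree $p=\operatorname{rk}\cV$. This stays a field after separable base change. Consequently:
\begin{equation}\label{irr}
\parbox{0.85\textwidth}{On a separable covering of $C_0$, no $\gamma\neq1$ preserves a reduction of $\cH_0$ to a proper parabolic subgroup of $H$.}
\end{equation}

The $G$-bundle induced from $\cH_0$ need not be semistable. We repair this by a twist with the central homomorphism $b_a:\mu_N\to H$. Let $Y$ be an ordinary elliptic curve and $\cN$ a line bundle of exact order $N$ on $Y$. Let $\cA_0$ and $\cA_1$ be very ample on $C_0$ and $Y$, with $d=\deg\cA_1$ prime to $p$. Choose a smooth connected curve $C\subset C_0\times Y$ in $|\cA_0\boxtimes\cA_1|$. The projection $f:C\to C_0$ has degree $d$, so it is separable. If $N\nmid j$, then $H^*(Y,\cN^j)=0$, and the sequence defining $C$ gives
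\begin{equation}\label{push}
f_*(\cN^j|_C)\cong\cA_0^{-1}\otimes H^1(Y,\cN^j\otimes\cA_1^{-1}).
\end{equation}
Let $\cH$ be the twist of $f^*\cH_0$ by the $\mu_N$-torsor of $\cN|_C$, and put $\cG_0=\cH\times^HG$. Both bundles carry an action of $\Gamma\times\mu_N$. Every character of $H$ has degree $0$ on $\cH$. Since the twist is central, \eqref{irr} holds for $\cH$.

\begin{lemma}\label{rigid}
Let $\deg\cA_0$ be large. Let $\cQ$ be a reduction of $\cG_0$ to $P_\lambda$ which has non-negative partial degrees and is invariant under some $\gamma\neq1$. Then, after replacing $\lambda$ by a $W$-conjugate, $H\subset L_\lambda$ and $\cQ=\cH\times^HP_\lambda$. In particular $\cG_0$ is semistable.
\end{lemma}
\begin{proof}
Let $V=V_{\lambda_i}$ for a fundamental coweight, and decompose $V=\bigoplus_{j\in\bZ/N}V_j$ under $\mu_N$. Then
$$\cG_0(V)=\bigoplus_j f^*\cH_0(V_j)\otimes\cN^j.$$
Filter the finitely many bundles $\cH_0(V_j)$ on $C_0$ by line bundles, and let $\beta$ bound the absolute values of their degrees. We require $\deg\cA_0>(d+2)\beta$.

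Suppose that a line subbundle $\ell\subset\cG_0(V)$ of degree $\geq0$ has non-zero components for $j\neq j'$. Then
$$\ell\cong f^*\cB\otimes\cN^j(-Z)\cong f^*\cB'\otimes\cN^{j'}(-Z'),$$
where $\cB,\cB'$ are among our line bundles and $Z,Z'$ are effective of degree $\leq d\beta$. Since $Z'\leq f^*f_*Z'$, the bundle $f^*(\cB\otimes\cB'^{-1}(f_*Z'))\otimes\cN^{j-j'}$ has a non-zero section. But $\cB\otimes\cB'^{-1}(f_*Z')$ has degree $\leq(d+2)\beta$, so this contradicts \eqref{push}. Thus every such $\ell$ is $\mu_N$-invariant.

As $G/P_\lambda$ embeds into the product of the $G/P_{\lambda_i}$ with $P_{\lambda_i}\supset P_\lambda$, it follows that $\cQ$ is a section of $\cH\times^H(G/P_\lambda)^{\mu_N}$. The tangent spaces of the smooth scheme $(G/P_\lambda)^{\mu_N}$ are quotients of $\mathfrak g^{\mu_N}=\mathfrak h$. So the $H$-orbits in it are open, hence closed, and each contains a $T$-fixed point. After conjugating $\lambda$, the reduction $\cQ$ therefore comes from a $\gamma$-invariant reduction of $\cH$ to the parabolic subgroup $H\cap P_\lambda$. By \eqref{irr} we get $H\subset P_\lambda$, and so $H\subset L_\lambda$.

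This applies to the canonical reduction, which is $\Gamma$-invariant. Then $\nu(\cG_0)$ is the degree of a rational character of $H$ on $\cH$, which is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Identify $\Gal(M/K)$ with $\Gamma$, and let $\cG_K$ be the descent of $\cG_0\otimes_kM$ along the diagonal action. It is semistable. Over a field containing $M$ it is constant, so it has a semistable extension there.

Conversely, let $\cG'$ be a semistable extension over $R'$, and suppose that the fraction field $K'$ does not contain $M$. Then there is a $\gamma\neq1$ in $\Gal(MK'/K')\subset\Gamma$. Let $R''$ be the valuation ring of $MK'$, with uniformizer $\varpi$. The element $\gamma$ acts trivially on the residue field, and $\gamma(\varpi)/\varpi\equiv1$ because $\gamma$ has order $p$. It acts semilinearly on $\cG'\otimes R''$ and on $\cG_0\otimes R''$, compatibly with the isomorphism $\varphi$ of their generic fibers.

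Choose trivializations as in Lemma \ref{two}, with $\varphi=\varpi^{-\lambda}$. The two actions are given by integral elements $c'$ and $c$ of $G$. Here $\overline{c'}=1$, and $\overline c$ is the automorphism $\gamma$ of $\cG_0$. Compatibility means that
$$c=\varpi^{-\lambda}c'\varpi^{\lambda}\cdot\lambda\big(\gamma(\varpi)/\varpi\big).$$
Write $c'=u\,l\,u^-\in U_\lambda L_\lambda U_{-\lambda}$, with all factors reducing to $1$. After conjugation by $\varpi^{-\lambda}$ the last two factors are still integral and reduce to $1$. Since $c$ is integral, so is the conjugate of $u$, and $\overline c\in U_\lambda$.

Thus $\gamma$ preserves the reduction $\cQ$ of Lemma \ref{two} and acts trivially on $\cQ/U_\lambda$. As $\deg(\cQ,\lambda)\geq0$ and $\cG_0$ is semistable, all partial degrees of $\cQ$ vanish. By Lemma \ref{rigid}, $\cH$ is a reduction of $\cQ/U_\lambda$. So $\gamma$ acts trivially on $\cH$, which contradicts \eqref{irr}.
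\end{proof}

\section{Conclusion}

Consider, as in \cite{H1}, curves over an algebraically closed field $k$ of characteristic $p$, and $R=k[[\pi]]$. Let $\delta(G,p)$ be the supremum, over all curves and all semistable $G$-bundles on $C_K$, of the least degree of an extension over which there is semistable reduction. Artin--Schreier theory provides extensions $M$ for every $r$. So Theorems \ref{main} and \ref{sharp} give
$$\delta(G,p)=\begin{cases}\max\sE(G)&\text{if $p$ is not a torsion prime of $G$,}\\ \infty&\text{if $p$ is a torsion prime of $G$.}\end{cases}$$
In the second case no ring $R[\pi^{1/N}]$ works for the bundles constructed above, because its fraction field is purely inseparable over a tame extension of $K$ and so does not contain $M$. Our examples at torsion primes are of equal characteristic and use curves of growing genus. We have not determined the optimal bound at a torsion prime for a fixed curve or for a fixed ring of mixed characteristic.

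\end{document}
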